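\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\into}{\hookrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{THMA}{Theorem}
\renewcommand{\theTHMA}{\Alph{THMA}}
\theoremstyle{definition}
\newtheorem{DEF}[LEM]{Definition}
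\newtheorem{EXM}[LEM]{Example}

\begin{document}

\title{Affinisation of saturated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal variety is saturated if it cannot be enlarged by a subset of codimension at least two. Bodzenta, Pe{\l}ka and Wei{\ss}mann proved that a saturated surface is proper over its affinisation, provided the latter is not a point. We extend this theorem to all dimensions. For a saturated variety of dimension $n$, the locus over which the affinisation morphism is not proper either has dimension at most $n-3$, or is the whole affinisation and has dimension $n-2$. If the ground field is not algebraic over a finite field, we show that every such closed subset of every normal affine variety occurs. We also characterise, in terms of saturation, the varieties which are proper over their affinisations.
\end{abstract}

\maketitle
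\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns varieties to which nothing of codimension two can be added. We ask how far such a variety can be from being proper over an affine one.

Fix an algebraically closed field $\kk$ of any characteristic. A \emph{variety} is a normal, integral, separated \emph{algebraic space} of finite type over $\kk$. An open embedding is \emph{big} if the complement of its image has codimension at least two. A variety $X$ is \emph{saturated} if it has no big open embedding into a strictly larger variety. This holds whenever the affinisation morphism
\[
\alpha_X\colon X\to X^{\aff}:=\Spec H^0(X,\cO_X)
\]
is proper. For surfaces, saturation was introduced by Bodzenta and Bondal \cite{BB}, and Bondal asked whether the converse holds for algebraic spaces. Bodzenta, Pe{\l}ka and Wei{\ss}mann \cite[Theorem A]{BPW} proved that it does if $\dim X=2$ and $\dim X^{\aff}>0$, and that it can fail if $X^{\aff}$ is a point. In \cite[\S 3.2]{BPW} they state the definition in higher dimension, and observe that the formal theory breaks down there because of flops.

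We answer Bondal's question in every dimension. The \emph{non-properness locus} $\NP(X)\subseteq X^{\aff}$ is the complement of the largest open subset over which $\alpha_X$ is proper.

\begin{THMA}[Theorem \ref{thm:bound}]\label{thm:A}
Let $X$ be a saturated variety of dimension $n$. Then either $\dim\NP(X)\leq n-3$, or $\NP(X)=X^{\aff}$ and $\dim X^{\aff}=n-2$.
\end{THMA}

For $n=2$ this is the theorem of \cite{BPW}. We do not assume that $X^{\aff}$ is of finite type. Our second result says that Theorem \ref{thm:A} is the only restriction on the non-properness locus. Like the examples of \cite[\S 6]{BPW}, it uses the assumption
\begin{equation}\label{eq:star}\tag{$*$}
\kk\text{ is not algebraic over a finite field.}
\end{equation}

\begin{THMA}[Theorem \ref{thm:realisation} and Proposition \ref{prop:everywhere}]\label{thm:B}
Assume \eqref{eq:star}. Let $V$ be an affine variety, let $Z\subseteq V$ be a closed subset, and let $n\geq\dim V$. The following are equivalent.
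\begin{enumerate}[(i)]
\item There is a saturated variety $X$ of dimension $n$ with $X^{\aff}=V$ and $\NP(X)=Z$.
\item Either $\dim Z\leq n-3$, or $Z=V$ and $\dim V=n-2$.
\end{enumerate}
In this case $X$ can be chosen to be a scheme.
\end{THMA}

Thus for $n\geq 3$, every affine variety of dimension at most $n$ is the affinisation of a saturated $n$-fold which is not proper over it. Assumption \eqref{eq:star} is used only when $\dim Z=n-3$. We do not know whether this case of Theorem \ref{thm:B} holds over $\ol{\mathbb F}_p$, but the bound $n-3$ is attained over that field, too (Example \ref{ex:non-fg}). Our construction also shows that the bound on the number of boundary components in \cite[Theorem B]{BPW} is special to surfaces (Example \ref{ex:ends}).

A \emph{modification} of $X$ is a variety with a proper birational morphism to $X$. Modifications of a saturated surface are saturated \cite[\S 3.5]{BPW}. In higher dimension this is an additional condition, and imposing it turns Theorem \ref{thm:A} into an equivalence.

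\begin{THMA}[Theorem \ref{thm:criterion}]\label{thm:C}
Let $X$ be a variety. Then $\alpha_X$ is proper if and only if
\begin{enumerate}
\item every modification of $X$ is saturated,
\item $H^0(X,\cO_X)$ is finitely generated, and
\item the generic fibre of $\alpha_X$ is proper.
\end{enumerate}
Condition \textup{(c)} is automatic if $\dim X^{\aff}\geq\dim X-1$.
\end{THMA}

None of the three conditions follows from the other two (Example \ref{ex:independent}). Varieties proper over affine ones were studied by Goodman and Landman \cite{GL}. The closest relative of Theorem \ref{thm:C} known to us is a criterion of Neeman and Brenner \cite{Nee}, \cite[Theorem 3.2]{Bre}: a quasi-affine variety is affine if and only if its ring of functions is finitely generated and its superheight is at most one.

Theorems \ref{thm:A} and \ref{thm:C} are proved by passing to surfaces over function fields. Most of the work goes into Theorem \ref{thm:B}. It rests on two local models, both with classical origins. One is toric and comes from the prism underlying Sch\"onhardt's polyhedron \cite{Scho}. Fans which cannot be completed without new rays are known, see \cite{RT,EL}; we have to exclude non-toric enlargements as well. The other model is a variant of the examples of Hironaka and Nagata built on a plane cubic, cf.\ \cite[\S 6.2]{BPW}. The main point is that both models remain saturated after multiplication by an arbitrary, possibly singular, affine variety.

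\subsection*{Structure of the paper}
Section \ref{sec:adding} collects three lemmas on big open embeddings. In Section \ref{sec:aff} we prove Theorems \ref{thm:A} and \ref{thm:C}. In Section \ref{sec:models} we construct the local models. In Section \ref{sec:realisation} we insert them into an arbitrary variety and prove Theorem \ref{thm:B}. Section \ref{sec:examples} contains examples.

\subsection*{Notation}
Varieties over another field $K$, and their saturatedness, are defined in the same way; we call them \emph{$K$-varieties}. We write $\cO(X)=H^0(X,\cO_X)$ and put $\dim\emptyset=-\infty$. The non-properness locus $\NP(f)\subseteq V$ of any morphism $f\colon X\to V$ is defined as above.

A \emph{compactification} of $X$ over a variety $V$ is a variety $\ol X$, proper over $V$, containing $X$ as an open subspace. It exists by Nagata's theorem \cite{CLO}, and we take it to be a scheme if $X$ and $V$ are schemes. The image of $\ol X\setminus X$ in $V$ equals $\NP(f)$.

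Two facts are used throughout. If $X\into Y$ is big, then $\cO(X)=\cO(Y)$ by Hartogs's lemma. If $X\into Y$ is an open embedding of varieties over $V$, then $Y\setminus X$ lies over $\NP(X\to V)$.

\section{Adding points to a variety}\label{sec:adding}

\subsection{Adding points through surfaces}
The first two lemmas produce big open embeddings.

\begin{LEM}[Generic fibres]\label{lem:generic}
Let $X\to P$ be a dominant morphism of varieties, where $P$ is a scheme with function field $K$. If $X$ is saturated, then so is the $K$-variety $X_K$.
\end{LEM}
\begin{proof}
Let $X_K\into Y_K$ be a big open embedding. It spreads out to an open embedding $X_U\into Y_U$ of separated algebraic spaces of finite type over a dense open $U\subseteq P$. We replace $Y_U$ by the normalisation of the closure of $X_U$, and shrink $U$ so that every component of $Y_U\setminus X_U$ dominates $U$. Then $X_U\into Y_U$ is a big open embedding of varieties.

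Glue $X$ and $Y_U$ along $X_U$ to a space $Y$. The morphism $X_U\to X\times_PY_U=X_U\times_UY_U$ is a graph, hence a closed embedding. So $Y$ is separated, and $X\into Y$ is a big open embedding of varieties. Thus $Y=X$, and $Y_K=X_K$.
\end{proof}

We use Artin's contraction theorem \cite[Corollary 6.10]{Art} in the following form, cf.\ \cite[\S 1]{SchTSC}. Let $F$ be an effective Cartier divisor on a $K$-variety. If $F$ is proper over $K$ and $\cO_F(-F)$ is ample, then there is a proper birational morphism to a $K$-variety which maps $F$ to a finite set and is an isomorphism elsewhere. The field $K$ is arbitrary.

\begin{LEM}[Contracting part of a principal divisor]\label{lem:contract}
Let $T$ be a $K$-variety of dimension two, let $D\subseteq T$ be a closed subset which is proper over $K$, and let $a\in\cO(T)$ be a non-zero function vanishing on $D$. Assume that some irreducible component of $\{a=0\}$ meets $D$ but is not contained in it. Then $T\setminus D$ is not saturated.
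\end{LEM}
\begin{proof}
Removing from $T$ the other connected components of $D$, we can assume that $D$ is connected. By resolution of surface singularities \cite{Lip}, after a modification over $D$ we can assume that $D$ is a divisor and $T$ is regular along it. The hypotheses are preserved.

Write $\operatorname{div}(a)=F+R$, where $F$ has support $D$ and $R$ contains no component $D_i$ of $D$. Then $F\cdot D_i=-R\cdot D_i\leq0$ for all $i$, with strict inequality for some $i$. Since $D$ is connected, Zariski's lemma shows that its intersection matrix is negative definite. Hence $D$ supports an effective divisor with ample conormal bundle. Its contraction adds a point to $T\setminus D$.
\end{proof}

\subsection{Nef boundaries}
In the opposite direction, we have the following source of saturated varieties.

\begin{LEM}\label{lem:nef}
Let $\ol X$ be a variety proper over an affine variety $V$. Let $D$ be an effective Cartier divisor on $\ol X$ of non-negative degree on every proper curve. Then every modification of $X=\ol X\setminus D$ is saturated.
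\end{LEM}
\begin{proof}
A modification of $X$ extends to one of $\ol X$, so it is enough to treat $X$ itself. Let $X\into Y$ be big. Then $Y$ maps to $V$. Let $\Gamma$ be the normalised closure of $X$ in $Y\times_V\ol X$; it is a modification of $Y$. The pullback of $D$ to $\Gamma$ is effective and nef over $Y$, and its support is the preimage of $Y\setminus X$. By the negativity lemma \cite[Lemma 3.39]{KM}, applied on \'etale charts of $Y$, an effective, exceptional, relatively nef divisor is zero. Hence $Y=X$.
\end{proof}

\section{Affinisation of saturated varieties}\label{sec:aff}

\subsection{The non-properness locus}
For a $K$-variety $X$ and a point $v\in X^{\aff}$, let $\delta(v)$ be the transcendence degree of its residue field over $K$. It drops under every non-trivial specialisation, so $\dim\ol{\{v\}}\leq\delta(v)$.

\begin{LEM}[Localisation]\label{lem:localisation}
Let $X$ be a $K$-variety of dimension $n$.
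\begin{enumerate}
\item Let $\tau_1,\dots,\tau_e\in\cO(X)$ be algebraically independent, let $L=K(\tau)$, and let $X_L$ be the generic fibre of $\tau\colon X\to\bA^e$. Then $X_L^{\aff}$ is the generic fibre of $X^{\aff}\to\bA^e$, and $\NP(X_L)=\NP(X)\cap X_L^{\aff}$.
\item Every $v\in\NP(X)$ satisfies $\delta(v)\leq n-2$.
\item The generic fibre of $\alpha_X$ is proper if and only if $\NP(X)\neq X^{\aff}$.
\end{enumerate}
\end{LEM}
\begin{proof}
Global sections commute with localisation. Moreover, a separated morphism of finite type which is proper over a filtered limit of affine schemes is proper at a finite stage \cite[Limits of Algebraic Spaces]{Stacks}. This gives (a) and (c).

For (b) we can assume $n\geq1$. If $\delta(v)\geq n-1$, choose $\tau_1,\dots,\tau_{n-1}$ with algebraically independent values at $v$. Then $v\in X_L^{\aff}$. The curve $X_L$ is proper or affine, so $\NP(X_L)=\emptyset$ and $v\notin\NP(X)$.
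\end{proof}

\begin{LEM}[Finite non-properness locus]\label{lem:finite}
Let $X$ be a $K$-variety such that $V=X^{\aff}$ is of finite type, $\dim V>0$, and $N=\NP(X)$ is a non-empty finite set. Let $\ol X$ be a compactification of $X$ over $V$, let $D=\ol X\setminus X$, and let $a\in\cO(V)$ be a non-zero function vanishing on $N$. Then $D$ is proper over $K$, and some irreducible component of $\{a=0\}\subseteq\ol X$ meets $D$ but is not contained in it.
\end{LEM}
\begin{proof}
The set $D$ is proper because its image in $V$ is $N$. Since $\cO(V)\subseteq\cO(\ol X)\subseteq\cO(X)=\cO(V)$, the surjection $\ol X\to V$ has connected fibres.

Suppose that there is no such component. Then $D$ is open and closed in $\{a=0\}$, so it is the full preimage of $N$. The image of $\{a=0\}\setminus D$ in $V$ is closed and misses $N$, so the points of $N$ are isolated zeros of $a$. Thus $V$ is a curve. As $X$ maps to $V\setminus N$, we get $\cO(X)\supseteq\cO(V\setminus N)\supsetneq\cO(V)$, a contradiction.
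\end{proof}

\subsection{The dimension bound}
We need \cite[Theorem A]{BPW} over fields which may be imperfect.

\begin{PROP}\label{prop:surface}
Let $X$ be a saturated $K$-variety of dimension two. Then $X^{\aff}$ is of finite type, and if $\dim X^{\aff}>0$, then $\alpha_X$ is proper.
\end{PROP}
\begin{proof}
The ring of functions on a normal schematic surface over any field is finitely generated, by Zariski's theorem \cite{Zar}, see \cite[\S 6]{Sch}. We apply this to the schematic locus of $X$, which is a big open subspace. Now $\NP(X)$ is finite by Lemma \ref{lem:localisation}(b). If $\dim X^{\aff}>0$, it is empty by Lemmas \ref{lem:finite} and \ref{lem:contract}.
\end{proof}

\begin{THM}[Theorem \ref{thm:A}]\label{thm:bound}
Let $X$ be a saturated variety of dimension $n$, and let $v\in\NP(X)$. Then either $\delta(v)\leq n-3$, or $v$ is the generic point of $X^{\aff}$ and $\delta(v)=n-2$. In particular, either $\dim\NP(X)\leq n-3$, or $\NP(X)=X^{\aff}$ has dimension $n-2$.
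\end{THM}
\begin{proof}
By Lemma \ref{lem:localisation}(b) we can assume $\delta(v)=n-2$. Choose $\tau_1,\dots,\tau_{n-2}\in\cO(X)$ with algebraically independent values at $v$, and put $L=\kk(\tau)$. The surface $X_L$ is saturated by Lemma \ref{lem:generic}, and $v\in\NP(X_L)$ by Lemma \ref{lem:localisation}(a). By Proposition \ref{prop:surface}, $X_L^{\aff}$ is a single point. It contains both $v$ and the generic point of $X^{\aff}$, so these coincide.
\end{proof}

\subsection{A criterion for properness}

\begin{THM}[Theorem \ref{thm:C}]\label{thm:criterion}
Let $X$ be a variety of dimension $n$. Then $\alpha_X$ is proper if and only if all modifications of $X$ are saturated, $\cO(X)$ is finitely generated, and the generic fibre of $\alpha_X$ is proper. The last condition holds if $\dim X^{\aff}\geq n-1$.
\end{THM}
\begin{proof}
The last statement follows from Lemma \ref{lem:localisation}(b),(c). Note that passing to a modification changes neither $X^{\aff}$ nor $\NP(X)$.

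Assume that $\alpha_X$ is proper. Every big open embedding $X\into Y$ is an embedding over $X^{\aff}$, hence an isomorphism. The same applies to modifications of $X$. To see finite generation, let $\ol X$ be a compactification of $X$ over $\kk$. For a subalgebra $A\subseteq\cO(X)$, let $X_A$ be the relative spectrum of the sheaf of rings $\cO_{\ol X}[A]$, formed in the function field. It is integral, contains $X$ as an open subspace, and is separated over $\Spec A$. So $X_{\cO(X)}=X$. Hence the quasi-compact spaces $X_A\setminus X$, for finitely generated $A$, have empty limit, and one of them is empty. For this $A$, the morphism $X=X_A\to\Spec A$ is proper, so $\cO(X)$ is finite over $A$.

Conversely, assume the three conditions, and suppose that $e=\dim\NP(X)\geq0$. By Chow's lemma we can assume that $X=\ol X\setminus D$, where $\ol X$ is projective over $V=X^{\aff}$ and $D$ is the support of an effective Cartier divisor. Choose $\tau\colon V\to\bA^e$ which is dominant on $\NP(X)$. Put $K=\kk(\tau)$ and $m=n-e$. Since $e<\dim V$, Lemma \ref{lem:finite} applies to $X_K$. It gives a function $a$ vanishing on $D_K$, and a component $G$ of $\{a=0\}\subseteq\ol X_K$ such that $G\cap D_K$ is a non-empty divisor in $G$. Thus $G\cap D_K$ is projective over $K$, of pure dimension $m-2$.

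Choose $m-1$ sections of an ample line bundle on $\ol X_K$ without common zeros on $G\cap D_K$. They define a rational map $s\colon\ol X_K\dashrightarrow\bP^{m-2}_K$ which is regular along $G\cap D_K$ and finite on it. Let $\ol X'$ be the normalised graph of
\[
(\tau,s)\colon\ol X\dashrightarrow\bA^e\times\bP^{m-2},
\]
and let $T$ be its generic fibre. This surface contains the generic points of $G$ and of $G\cap D_K$. Hence the function $a$ and the preimage $D_T$ of $D$ satisfy the hypotheses of Lemma \ref{lem:contract}, and $T\setminus D_T$ is not saturated. By Lemma \ref{lem:generic}, the preimage of $X$ in $\ol X'$ is a non-saturated modification of $X$, a contradiction.
\end{proof}

\section{Local models}\label{sec:models}

\begin{DEF}\label{def:model}
A \emph{local model} of dimension $c$ is a schematic variety $M$ with a birational morphism $u=(u_1,\dots,u_c)\colon M\to\bA^c$ such that
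\begin{enumerate}
\item $u$ is an isomorphism over the torus $\{u_1\cdots u_c\neq0\}$, and $\NP(u)=\{0\}$;
\item $B\times M$ is saturated for every affine variety $B$.
\end{enumerate}
\end{DEF}

We construct local models for $c\geq4$ over any $\kk$ (Proposition \ref{prop:toric}), and for $c=3$ under assumption \eqref{eq:star} (Proposition \ref{prop:cubic}).

\subsection{Differential operators and orders of vanishing}
Local rings of algebraic spaces will be computed on affine \'etale charts.

\begin{LEM}\label{lem:tools}
Let $X\into Y$ be a big open embedding of varieties, and let $y\in Y$ be a closed point.
\begin{enumerate}
\item Every differential operator on $\cO_X$ extends uniquely to $\cO_Y$, and by continuity to $\widehat\cO_{Y,y}$.
\item Let $E$ be a prime divisor through $y$. For every $N$ we have $\cO_Y(-mE)_y\subseteq\fm_y^N$ for $m\gg0$.
\end{enumerate}
\end{LEM}
\begin{proof}
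(a) Differential operators lift uniquely along \'etale morphisms, and for a chart $U\to Y$ we have $\cO(U)=\cO(U\times_YX)$. An operator of order $r$ maps $\fm_y^{N+r}$ to $\fm_y^N$.

(b) The ring $\widehat\cO_{Y,y}$ is a normal domain. The ideals $\cO_Y(-mE)\widehat\cO_{Y,y}$ lie in the symbolic powers of a prime of height one, so their intersection is zero. By Chevalley's lemma, a decreasing sequence of ideals with zero intersection in a complete Noetherian local ring tends to zero adically.
\end{proof}

\subsection{Toric models}
For $c=4$, the cone $\sigma$ below is the cone over a triangular prism, and the fan cuts its square faces by cyclically chosen diagonals. For larger $c$ we split one vertex of the prism.

\begin{LEM}\label{lem:fan}
For $c\geq4$ there is a rational fan $\Sigma$ in $\bR^c$ with the following properties.
\begin{enumerate}
\item Its support is $|\Sigma|=\bR^c_{\geq0}\setminus\operatorname{int}\sigma$, for a $c$-dimensional cone $\sigma\subseteq\bR^c_{>0}\cup\{0\}$.
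\item Let $I$ be a set of rays of $\Sigma$ which lies in no cone of $\Sigma$. Then there is a subset $J\subseteq I$, lying in no cone of $\Sigma$, such that some combination of the primitive generators of $J$ with positive integer coefficients belongs to $|\Sigma|$.
\end{enumerate}
\end{LEM}
\begin{proof}
Take rational vectors $a_1,a_2,a_3,b_1,b_2,e_1,\dots,e_{c-3}$ which span $\bR^c$ and are subject only to the relations
\[
b_1-a_1=b_2-a_2=b_3-a_3,\qquad\text{where }b_3:=e_1+\dots+e_{c-3}.
\]
Some linear form is positive on all of them. So after a rational change of coordinates, the cone $\sigma$ which they generate lies in $\bR^c_{>0}\cup\{0\}$. Call a set of these generators \emph{admissible} if it contains none of
\[
J_1=\{a_1,b_2\},\qquad J_2=\{a_2,e_1,\dots,e_{c-3}\},\qquad J_3=\{a_3,b_1\}.
\]
We claim that each point of $\partial\sigma$ is a non-negative combination with admissible support in exactly one way, and that no interior point is such a combination.

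Any non-negative combination of the generators can be uniquely rewritten as
\[
\textstyle\sum_{i\in\bZ/3}(\alpha_ia_i+\beta_ib_i)+\sum_j\epsilon_je_j,\qquad\alpha_i,\beta_i\geq0,\quad\min_j\epsilon_j=0.
\]
Its support is admissible if and only if $\alpha_i\beta_{i+1}=0$ for all $i$. Two combinations give the same point if and only if they have the same numbers $\epsilon_j$, $s_i=\alpha_i+\beta_i$ and $\beta=\sum\beta_i$. A point is interior if and only if it is given by a combination with all $\alpha_i,\beta_i>0$, that is, if all $s_i>0$ and $0<\beta<\sum s_i$. If all $s_i>0$, admissibility means that all $\alpha_i$ vanish or all $\beta_i$ vanish, that is, $\beta\in\{0,\sum s_i\}$. If $s_{i+2}=0$, it means that $\beta_i=\min(s_i,\beta)$, which selects exactly one combination. This proves the claim.

It follows that the admissible sets generate a simplicial fan $\Sigma_0$ with support $\partial\sigma$. Every rational fan is contained in a complete one, see \cite{Roh}. Intersecting such a completion with the faces of the orthant, we get a fan with support $\bR^c_{\geq0}$ which contains $\Sigma_0$. Let $\Sigma$ consist of its cones which miss $\operatorname{int}\sigma$. Then (a) holds, since $\partial\sigma$ is a union of cones.

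We check (b). If some ray of $I$ lies outside $\sigma$, take $J=I$ and give this ray a large coefficient. Otherwise, $I$ is a non-admissible set of rays of $\Sigma_0$, so it contains some $J=J_i$. The sum of the vectors in $J_i$ is $a_i+b_{i+1}=a_{i+1}+b_i$. The right-hand side shows that it lies in a cone $\sigma'\in\Sigma_0$ with $a_i\notin\sigma'$. If a cone $\sigma''\in\Sigma$ contained $J_i$, then its face $\sigma'\cap\sigma''$ would contain this sum, hence $a_i$, a contradiction.
\end{proof}

\begin{PROP}\label{prop:toric}
The toric variety $M$ of the fan $\Sigma$ from Lemma \ref{lem:fan} is a local model.
\end{PROP}
\begin{proof}
Condition (a) of Definition \ref{def:model} follows from Lemma \ref{lem:fan}(a). Let $X=B\times M\into Y$ be a big open embedding, and let $y\in Y$ be a closed point. The morphism $X\to B\times\bA^c$ extends to $Y$, and $Y$ agrees with $X$ over the torus. We identify each ray $\rho$ with its primitive generator, and denote by $E_\rho\subseteq Y$ the closure of the corresponding divisor of $X$. Let $I=\{\rho:y\in E_\rho\}$.

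Assume that $I$ lies in a cone $\sigma'\in\Sigma$. The characters which are non-negative on $\sigma'$ have no poles through $y$. Hence the birational map $Y\dashrightarrow X$ is regular at $y$, and $y\in X$ because $Y$ is separated.

It remains to exclude the other case. Choose $J\subseteq I$ and $\lambda=\sum_{\rho\in J}l_\rho\rho\in|\Sigma|$, with $l_\rho>0$, as in Lemma \ref{lem:fan}(b). We will show that the one-parameter subgroup $\lambda$ contracts a formal neighbourhood of $y$ into $\bigcap_{\rho\in J}E_\rho$.

Let $(R,\fm)=\widehat\cO_{Y,y}$. For $\rho\in J$, the formal action of $\rho(1+s)$ on $X$ is a ring homomorphism $\phi_\rho=\sum_js^jD_{\rho,j}\colon\cO_X\to\cO_X[[s]]$, where the $D_{\rho,j}$ are pairwise commuting differential operators. By Lemma \ref{lem:tools}(a) we get $\phi_\rho\colon R\to R[[s]]$. Put $F_\rho^m=\cO_Y(-mE_\rho)R$. Near the generic point of $E_\rho$, the subgroup $\rho$ fixes $E_\rho$ pointwise and rescales its equation with weight one. Therefore
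\begin{equation}\label{eq:weights}
\phi_\rho(h)\equiv(1+s)^mh\mod F_\rho^{m+1}[[s]]\qquad\text{for }h\in F_\rho^m.
\end{equation}
The case $m=0$ shows that the $D_{\rho,j}$ preserve $\fm$, hence all its powers. By Lemma \ref{lem:tools}(b), the $F^m_\rho$ induce a finite filtration of $R/\fm^N$. By \eqref{eq:weights}, the operators $D_{\rho,j}$ act on its $m$-th quotient by the scalars $\binom mj$, and these sequences of scalars are distinct for distinct $m$. So the $D_{\rho,j}$, for all $\rho\in J$ and all $j$, are simultaneously diagonalisable on $R/\fm^N$. In the limit, every $h\in R$ is uniquely a convergent sum
\[
\textstyle h=\sum_{\mu\in\bZ_{\geq0}^J}h_\mu,\qquad\phi_\rho(h_\mu)=(1+s)^{\mu_\rho}h_\mu.
\]
If $h\in F_\rho^1$, then only terms with $\mu_\rho>0$ occur. We obtain a ring homomorphism
\[
\psi\colon R\to R[[t]],\qquad\textstyle h\mapsto\sum_\mu t^{\sum_\rho l_\rho\mu_\rho}h_\mu .
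\]
It fixes $\cO(B)$, maps $u_i$ to $t^{\lambda_i}u_i$, and maps each $F^1_\rho$, $\rho\in J$, into $(t)$.

Let $L$ be the fraction field of $R$. Then $\psi$ defines an arc $\gamma\colon\Spec L[[t]]\to Y$. Its generic point is $\lambda(t)\cdot x$, where $x$ is the canonical $L$-point of $B\times\mathbb G_m^c$. Since $\lambda\in|\Sigma|$, this point has a limit in $X$. As $Y$ is separated, $\gamma(0)\in X$. But $\gamma(0)\in E_\rho$ for all $\rho\in J$. So the toric divisors indexed by $J$ meet in $M$, which means that $J$ lies in a cone of $\Sigma$, a contradiction.
\end{proof}

\subsection{A three-dimensional model}\label{ssec:cubic}
In this subsection we assume \eqref{eq:star}. Let $\ol C=\{f=0\}\subseteq\bP^2$ be a smooth cubic, ordinary if $\operatorname{char}\kk>0$. By \cite[Theorem 10.1]{FJ} the group $\ol C(\kk)$ has infinite rank, so there is a point $x\in\ol C$ such that $\cO_{\ol C}(1)\otimes\cO_{\ol C}(-3x)$ is not torsion. Choose coordinates such that $x=[0:0:1]$, and $\xi=u_1/u_3$, $\eta=f/u_3^3$ are local parameters at $x$.

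Let $S\to\bP^2$ be the blowup of the ideal $(\xi^9,\eta)$ at $x$. It is a normal surface with one exceptional curve $E$, and $E^2=-1/9$. The valuation $v=\operatorname{ord}_E$ is monomial, with $v(\xi)=1$ and $v(\eta)=9$. We extend it to forms by $v(u_3)=0$. Let $H$ be the pullback of a line. The proper transform $C\sim3H-9E$ of $\ol C$ lies in the smooth locus of $S$, and $C^2=0$, $C\cdot E=1$.

\begin{LEM}\label{lem:S}
The following hold.
\begin{enumerate}
\item Every curve in $S$ meets $C$, and $H+mC$ is ample for all $m\geq1$.
\item A non-zero form $h$ of degree $d$ satisfies $v(h)\leq3d$. Equality holds only if $h$ is a scalar multiple of a power of $f$.
\end{enumerate}
\end{LEM}
\begin{proof}
A curve disjoint from $C$ would give a plane curve meeting $\ol C$ only at $x$, contrary to the choice of $x$. Ampleness follows from Nakai's criterion. In (b) we can assume that $h$ is irreducible and not proportional to $f$. Then $3d-v(h)$ is the intersection number of its proper transform with $C$, which is positive by (a).
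\end{proof}

Put
\[
M=(\bA^3\setminus\{0\})\times_{\bP^2}S.
\]
This is a modification of $\bA^3\setminus\{0\}$, and an isomorphism away from the line $\ell=\{u_1=u_2=0\}$. So condition (a) of Definition \ref{def:model} holds. We first check condition (b) when $B$ is a point. The length computation below is in the spirit of Huneke's criterion for symbolic Rees algebras \cite{Hun}.

\begin{LEM}\label{lem:M}
The threefold $M$ is saturated.
\end{LEM}
\begin{proof}
Suppose that $M\into Y$ is big and $Z=Y\setminus M$ is non-empty. Then $Z$ is the fibre of $Y\to\bA^3$ over $0$. If $Z$ had an isolated point, then by Zariski's Main Theorem the separated birational morphism $Y\to\bA^3$ would have a section near $0$, and so would be an isomorphism there. This is false over $\ell\setminus\{0\}$. Thus $Z$ has pure dimension one.

Choose distinct closed points $y_1,y_2\in Z$. Let $R_i$ be a two-dimensional quotient domain of $\widehat\cO_{Y,y_i}$ in which the ideal $(u_1,u_2,u_3)$ has finite colength. Then $R_i$ is finite over $\Lambda=\kk[[u_1,u_2,u_3]]$, and the kernel of $\Lambda\to R_i$ is a principal prime ideal $(h_i)$. The image of $\Spec R_i$ in $Y\times_{\bA^3}\Spec\Lambda$ is the proper transform of $\{h_i=0\}$. It is proper over $\Lambda$ and meets the closed fibre only at $y_i$. Hence the two proper transforms are disjoint.

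It follows that $\{h_1=h_2=0\}$ is the formal line $\ell$. Let $O$ be the local ring of $\Lambda$ at its generic point. Over $\Spec O$, the threefold $M$ is the blowup of $(\xi^9,\eta)$; we keep the letter $v$ for the valuation of its exceptional curve. Since the proper transforms are disjoint and this curve has self-intersection $-1/9$, we get
\[
\dim_\kk\Lambda/(h_1,h_2,u_3)=\operatorname{length}O/(h_1,h_2)=v(h_1)v(h_2)/9.
\]
The first equality holds because $\Lambda/(h_1,h_2)$ is Cohen--Macaulay and $u_3$ is a parameter on $\ell$.

Let $g_i$ be the initial form of $h_i$, and let $d_i>0$ be its degree. The ideal $\{h\in\Lambda:v(h)\geq m\}$ is generated by forms, as it is the saturation with respect to $u_3$ of the ideal generated by all $u_1^af^b$ with $a+9b\geq m$. Hence $v(h_i)\leq v(g_i)\leq3d_i$, and the dimension above is at most $d_1d_2$. On the other hand, by \cite[Corollary 12.4]{Ful} it is at least $d_1d_2$, with equality only if $g_1,g_2,u_3$ have no common zero in $\bP^2$. So equality holds throughout. By Lemma \ref{lem:S}(b), both $g_i$ are powers of $f$ up to scalars, and then a common zero exists, a contradiction.
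\end{proof}

To pass to $B\times M$ we use the fact that $C$ is anticanonical. Let $C_M\subseteq M$ be the preimage of $C$, and put
\[
\omega=du_1\wedge du_2\wedge du_3/f.
\]
Both the numerator and the denominator vanish to order $9$ along the preimage of $E$. So $\operatorname{div}\omega=-C_M$ on the smooth locus of $M$.

\begin{PROP}\label{prop:cubic}
The threefold $M$ is a local model.
\end{PROP}
\begin{proof}
Suppose that $X=B\times M\into Y$ is big and $Z=Y\setminus X$ is non-empty. The morphism $X\to B\times\bA^3$ extends to $Y$, and $Z=\{u=0\}$. Let $C_Y$ be the closure of $B\times C_M$ in $Y$.

\smallskip\noindent\emph{Step 1: $Z$ is contained in $C_Y$.}
Let $y\in Z$ be a closed point, and consider the closure of the graph of $X\to S$ in $Y\times S$. If its fibre over $y$ were finite, then $Y\dashrightarrow S\to\bP^2$ would be regular at $y$. Then some $u_i$ would divide the others near $y$, and $Z$ would contain a divisor. So this fibre contains a curve, hence a point $z\in C$ by Lemma \ref{lem:S}(a).

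Choose an arc in the closure of the graph which passes through $(y,z)$ and has generic point in $X\setminus\{f=0\}$. Let $a$ be the minimum of the orders of $u_1,u_2,u_3$ along it, and let $b\geq1$ be its intersection multiplicity with $C$. Fix $m>a$. For some $r>0$ there is a section of $r(H+mC)$ which does not vanish at $z$. It is a form $h$ of degree $r(3m+1)$ with $v(h)\geq9rm$. The function $h/f^{rm}$ is regular on $X\setminus C_Y$, hence on $Y\setminus C_Y$. Its order along the arc is $ra-rmb<0$. Thus $y\in C_Y$.

\smallskip\noindent\emph{Step 2: base change to a curve.}
If $Z$ dominated $B$, then a general fibre of $Y\to B$ would have pure dimension three and meet $Z$ in a non-empty set of dimension at most one. Its normalisation would contradict Lemma \ref{lem:M}. So $Z$ lies over a proper closed subset $B_0\subsetneq B$.

Choose a smooth affine curve $\Gamma$, an \'etale coordinate $t$ on it with a single zero $o$, and a morphism $\Gamma\to Y$ which maps $o$ to $Z$ and $\Gamma\setminus\{o\}$ to the preimage of $B\setminus B_0$. Let $Y'$ be the reduced closure of $\Gamma\times M$ in $\Gamma\times_BY$. It has dimension four. The set
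\[
Z'=Y'\setminus(\Gamma\times M)=\{u=0\}
\]
is contained in $\{t=0\}$. It is non-empty, as $Y'$ contains the graph of $\Gamma\to Y$.

\smallskip\noindent\emph{Step 3: $\dim Z'\leq2$.}
Suppose that $Z'$ has a component $G$ of dimension three. It embeds in $Y$, and $G\subseteq C_Y$ by Step 1. We work on an \'etale chart of $Y$ near a general closed point $y\in G$.

Assume first that $\operatorname{char}\kk=0$. Choose functions $w_1,w_2,w_3$ on the chart which restrict to local coordinates on $G$. Write $dw_1\wedge dw_2\wedge dw_3=\theta\omega$, as forms relative to $B$. Since $\operatorname{div}\omega=-C_M$ and $X\into Y$ is big, the function $\theta$ is regular and vanishes on $C_Y$, hence on $G$. On $Y'$ we have
\[
\frac{dt}t\wedge dw_1\wedge dw_2\wedge dw_3=\theta\cdot\frac{dt}t\wedge\omega .
\]
Along a divisor of the normalisation of $Y'$ lying over $G$, the left-hand side has a simple pole. So $\frac{dt}t\wedge\omega$ has a pole of order at least two there. But this divisor has a centre on $\Gamma\times\operatorname{Bl}_0\bA^3$, where $\frac{dt}t\wedge\omega$ has only simple poles along a normal crossings divisor. Such a form has at most a simple pole along any divisor over that space, a contradiction.

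Assume now that $\operatorname{char}\kk=p>0$. We use the Frobenius splitting defined by $\omega$, in the sense of Mehta and Ramanathan \cite{MR}. For a power $q$ of $p$, consider the $\cO_B$-linear differential operator
\[
\Phi_q(h)=\partial_1^{[q-1]}\partial_2^{[q-1]}\partial_3^{[q-1]}(f^{q-1}h),
\]
where $\partial_i^{[j]}$ are the Hasse derivatives in $u_i$. It commutes with multiplication by $q$-th powers. On $M$ we have $\Phi_q(h)=(\operatorname{Tr}_q(h\omega)/\omega)^q$, where $\operatorname{Tr}_q$ is the iterated Cartier operator. The latter preserves regular forms, as well as forms with simple poles along $C_M$. Together with Hartogs's lemma, this gives
\[
\Phi_q(\cO_Y)\subseteq\cO_Y,\qquad\Phi_q(\cO_Y(-C_Y))\subseteq\cO_Y(-qC_Y).
\]
The constant $\Phi_p(1)$ is the Hasse invariant of $\ol C$ \cite[Proposition IV.4.21]{Har}, which is non-zero. So $\omega$ is an eigenform of $\operatorname{Tr}_p$ with non-zero eigenvalue, and every $\Phi_q(1)$ is a non-zero constant.

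Extend $\Phi_q$ to $\Gamma\times_BY$ by $\cO_\Gamma$-linearity. It preserves the ideal of functions which vanish on the open subspace $\Gamma\times M$, so it acts on $\cO_{Y'}$. Near $y$, the preimage of $C_Y$ in $Y'$ is $G$ as a set. Hence $t^N\in\cO_Y(-C_Y)\cO_{Y',y}$ for some $N$. Applying $\Phi_q$, we get $t^N\in\cO_Y(-qC_Y)\cO_{Y',y}$ for all $q$. By Lemma \ref{lem:tools}(b) and Krull's intersection theorem, $t^N=0$ in $\cO_{Y',y}$, a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
By Step 3, $\Gamma\times M$ is a big open subspace of the normalisation of $Y'$. By Lemma \ref{lem:tools}(a), the Hasse derivatives $\partial_t^{[j]}$ extend to this normalisation. They commute with multiplication by $u_i$, so they preserve the ideal $(u_1,u_2,u_3)$. This ideal contains some power $t^N$, hence also $\partial_t^{[N]}t^N=1$. So $Z'$ is empty, contrary to Step 2.
\end{proof}

\section{Prescribing the non-properness locus}\label{sec:realisation}

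\subsection{Straightening a neighbourhood}
To insert a local model along a subvariety $B$, we need a birational model which looks like $B\times\bA^c$ along the whole of $B$. It is obtained by an affine blowup, much as in N\'eron's smoothening process.

\begin{LEM}\label{lem:straight}
Let $A$ be a finitely generated $\kk$-domain, and let $\fp$ be a prime ideal such that $B=\Spec A/\fp$ is normal and $A_\fp$ is regular, with regular parameters $f_1,\dots,f_c\in\fp$. Then there is $g\in A\setminus\fp$ with the following property. Put $u_i=f_i/g$, and let $W$ be the normalisation of $\Spec A[u_1,\dots,u_c]$. There are a schematic variety $U$ and \'etale morphisms over $\bA^c$
\[
W\longleftarrow U\longrightarrow B\times\bA^c
\]
such that the subscheme $\{u=0\}\subseteq U$ maps isomorphically onto $B\times\{0\}$ and onto $B\subseteq\Spec A$.
\end{LEM}
\begin{proof}
Put $\ol A=A/\fp$. Choose $\tau_1,\dots,\tau_e\in A$ which lift a separating transcendence basis of $\kk(B)$. Let $\Delta$ be the kernel of the multiplication $A\otimes_{\kk[\tau]}\ol A\to\ol A$, and let $O$ be the localisation of this tensor product at $\Delta$. It is essentially \'etale over $A_\fp$. So $O$ is a regular local ring with maximal ideal $(f_1,\dots,f_c)$, and it contains $A$ and $\ol A$.

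Let $R\subseteq O$ be the image of the tensor product, and write $\Delta$ also for the image of $\Delta$. Choose $s\in R\setminus\Delta$ with $s\Delta\subseteq(f_1,\dots,f_c)R$. Since $R=A+\Delta$, we can write $s=g_0+s'$ with $g_0\in A\setminus\fp$ and $s'\in\Delta$. Put
\[
g=g_0^2,\qquad R'=R[\Delta/g_0,\ g_0/s,\ u_1,\dots,u_c]\subseteq O,\qquad U=\Spec R'.
\]
We have $\Delta/g_0=(g_0/s)\cdot s\Delta/g\subseteq(u)R'$. Since $(g_0/s)(1+s'/g_0)=1$, we also have $g_0/s\equiv1$ modulo $(u)R'$. Hence $A$ and $\ol A$ both surject onto $R'/(u)$. As $R'/(u)$ maps to the residue field $\kk(B)$ of $O$, we get $R'/(u)=\ol A$.

Thus the morphisms $U\to B\times\bA^c$ and $U\to\Spec A[u]$ are closed embeddings over $\{u=0\}$. After shrinking $U$ around $\{u=0\}$ they are unramified. They are dominant, as the three schemes have the same dimension. A dominant unramified morphism from an integral scheme to a normal one is \'etale \cite[Expos\'e I, \S 9]{SGA1}. So the first morphism is \'etale. Then $U$ is normal, so the second morphism lifts to $W$, and the lift is \'etale for the same reason.
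\end{proof}

\subsection{The construction}
We use the following form of \'etale descent, see \cite[Theorem B]{Ryd}. Let $U\to T$ be an \'etale morphism which is an isomorphism over a closed subscheme $T_0\subseteq T$. Then to give an algebraic space over $T$ is the same as to give one over $U$, one over $T\setminus T_0$, and an isomorphism of their pullbacks to $U\setminus T_0$.

\begin{THM}\label{thm:realisation}
Let $P$ be a variety of dimension $n$, projective over an affine variety $V$, with $\cO(P)=\cO(V)$. Let $Z\subseteq V$ be a closed subset with $\dim Z\leq n-3$. If $\dim Z=n-3$, assume \eqref{eq:star}. Then there is a saturated schematic variety $X$, birational to $P$ over $V$, with $X^{\aff}=V$ and $\NP(X)=Z$.
\end{THM}
\begin{proof}
If $Z=\emptyset$, take $X=P$. Otherwise, let $Z_1,\dots,Z_r$ be the irreducible components of $Z$, and let $z_i$ be their generic points.

\smallskip\noindent\emph{Step 1: choice of centres.}
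For each $Z_i\neq V$, blow up its preimage in $P$ and normalise, so that some prime divisor of $P$ dominates $Z_i$. Now the fibre of $P$ over each $z_i$ meets the regular locus of $P$. Choose a closed point $b_i$ of this fibre at which $P$ is regular. The local ring $\cO_{P,b_i}$ has dimension $c_i=n-\dim Z_i\geq3$. Let $B_i$ be the normalisation of $Z_i$ in the residue field $\kappa(b_i)$. It is an affine variety, finite over $V$.

No point $b_i$ specialises to another, so the semilocal ring $O$ of $P$ at $b_1,\dots,b_r$ surjects onto $\prod\kappa(b_i)$. Let $O'\subseteq O$ be the preimage of $\prod\cO(B_i)$. Every element of $O$ has the form $h/h'$, where $h,h'\in O'$ and $h'$ is a unit of $O$. Hence we can choose a finitely generated $\cO(V)$-subalgebra $A\subseteq O'$ which surjects onto $\prod\cO(B_i)$ and satisfies $A_{\fp_i}=\cO_{P,b_i}$, where $\fp_i=\ker(A\to\cO(B_i))$. The ideals $\fp_i$ are pairwise comaximal. So there are regular parameters $f_{i1},\dots,f_{ic_i}\in\fp_i$ of $A_{\fp_i}$ which are congruent to $1$ modulo $\fp_j$ for all $j\neq i$.

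\smallskip\noindent\emph{Step 2: straightening.}
Lemma \ref{lem:straight} gives elements $g_i\in A$, functions $u_{il}=f_{il}/g_i$, and varieties $U_i\supseteq B_i$. Shrink $U_i$ around $B_i$ so that all $f_{jl}$ with $j\neq i$ are invertible on it. Take a projective closure of $\Spec A$ over $V$, and let $W$ be the normalised graph of the rational maps
\[
[g_i:f_{i1}:\dots:f_{ic_i}],\qquad i=1,\dots,r.
\]
The maps with index $j\neq i$ are regular on the image of $U_i$ in $\Spec A$. So $U_i$ maps to $W$ by an \'etale morphism; let $W_i\subseteq W$ be its image. The morphism $u_i=(u_{il})_l\colon W_i\to\bA^{c_i}$ has zero scheme $B_i$, which is closed in $W$ because it is finite over $V$. On $W_i\cap W_j$, for $i\neq j$, the functions $f_{il}=g_iu_{il}$ are invertible. So $u_i$ maps $W_i\cap W_j$ to the torus, and in particular $B_i\cap W_j=\emptyset$.

\smallskip\noindent\emph{Step 3: inserting the local models.}
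By Propositions \ref{prop:toric} and \ref{prop:cubic} there is a local model $M_i$ of dimension $c_i$. Let $\ol M_i$ be a compactification of $M_i$ over $\bA^{c_i}$. The scheme $W_i\times_{\bA^{c_i}}\ol M_i$ is \'etale locally isomorphic to $B_i\times\ol M_i$. So it is a modification of $W_i$, trivial over each $W_i\cap W_j$. These modifications glue, and extend to a schematic modification $\ol X\to W$. The sets $D_i=B_i\times(\ol M_i\setminus M_i)$ are closed in $\ol X$ and surject onto $B_i$. Put
\[
X=\ol X\setminus(D_1\cup\dots\cup D_r).
\]
Then $\NP(X\to W)=\bigcup B_i$ has codimension at least three in $W$. Hence $\cO(X)=\cO(W)=\cO(P)=\cO(V)$. The locus $\NP(X)$ is the image of $\bigcup D_i$ in $V$, which is $Z$.

\smallskip\noindent\emph{Step 4: $X$ is saturated.}
Let $X\into Y$ be a big open embedding, and let $\Gamma$ be the closure of $X$ in $Y\times_VW$. The complement $\Gamma\setminus X$ lies over $\bigcup B_i$, which is finite over $V$. So the proper birational morphism $\Gamma\to Y$ has finite fibres, and is an isomorphism. Thus $Y$ maps to $W$, and $Y\setminus X$ lies over $\bigcup B_i$.

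Fix $i$. The space $U_i\times_WX=U_i\times_{\bA^{c_i}}M_i$ is the pullback of $B_i\times M_i$ along the \'etale morphism $U_i\to B_i\times\bA^{c_i}$, and this morphism is an isomorphism over $B_i\times\{0\}$. Over $U_i\setminus B_i$, the spaces $U_i\times_WX$ and $U_i\times_WY$ agree. By descent, the embedding $U_i\times_WX\into U_i\times_WY$ is the pullback of an open embedding $B_i\times M_i\into Y_i$, which is an isomorphism away from $B_i\times\{0\}$. Checking \'etale locally on $B_i\times\bA^{c_i}$, we see that it is a big open embedding of varieties. Since $M_i$ is a local model, $Y_i=B_i\times M_i$. So $Y\setminus X$ has no point over $B_i$, and $Y=X$.
\end{proof}

\subsection{Nowhere proper affinisations}\label{ssec:everywhere}
Over every $\kk$ there is a normal projective surface $\ol T$ with an irreducible Cartier divisor $C$ such that $C^2=0$ and no multiple of $C$ moves. Such a curve is called a \emph{false fibre} in \cite{BPW}. Under \eqref{eq:star} we can take the pair $(S,C)$ of Section \ref{ssec:cubic}, by Lemma \ref{lem:S}(b). Over $\ol{\mathbb F}_p$, such curves were constructed by Totaro \cite{Tot}. The surface $T=\ol T\setminus C$ is not proper, and $\cO(T)=\kk$.

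\begin{PROP}\label{prop:everywhere}
Let $V$ be an affine variety, and let $X=V\times T$. Then all modifications of $X$ are saturated, and $\NP(X)=X^{\aff}=V$.
\end{PROP}
\begin{proof}
Apply Lemma \ref{lem:nef} to $V\times C\subseteq V\times\ol T$. We have $\cO(X)=\cO(V)\otimes\cO(T)=\cO(V)$, and no fibre of $X\to V$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (i)$\implies$(ii) is Theorem \ref{thm:bound}. The converse follows from Theorem \ref{thm:realisation} for $P=V\times\bP^{n-\dim V}$, and from Proposition \ref{prop:everywhere}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{EXM}[The bound is attained over every field]\label{ex:non-fg}
This construction is a standard source of infinitely generated rings, cf.\ \cite[\S 6]{Bre}. Let $T=\ol T\setminus C$ be as in Section \ref{ssec:everywhere}, let $L\to\ol T$ be the total space of an anti-ample line bundle, and let $n\geq3$. Put $X=L|_T\times\bA^{n-3}$.

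The variety $L\times\bA^{n-3}$ is a modification of an affine variety. So $\dim X^{\aff}=n$, and all modifications of $X$ are saturated by Lemma \ref{lem:nef}. The zero section $T\times\bA^{n-3}$ is closed in $X$, and $\alpha_X$ restricts to its projection onto a closed copy of $\bA^{n-3}$ in $X^{\aff}$. This copy lies in $\NP(X)$, so $\dim\NP(X)=n-3$. By Theorem \ref{thm:C}, the ring $\cO(X)$ is not finitely generated.
\end{EXM}

\begin{EXM}[The conditions of Theorem \ref{thm:C} are independent]\label{ex:independent}
A local model $M$ has $\cO(M)=\kk[u_1,\dots,u_c]$ and is not proper over $\bA^c$. So it satisfies (b) and (c), but not (a). In particular, a modification of a saturated variety need not be saturated. The variety of Example \ref{ex:non-fg} satisfies (a) and (c), but not (b). The variety of Proposition \ref{prop:everywhere} satisfies (a) and (b), but not (c).
\end{EXM}

\begin{EXM}[Many boundary components]\label{ex:ends}
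By \cite[Theorem B]{BPW}, the boundary of a saturated surface with trivial affinisation has at most two connected components. Let $P$ be any projective variety of dimension $n\geq3$, and assume \eqref{eq:star} if $n=3$. The proof of Theorem \ref{thm:realisation} applies without change when $V$ is a point and $b_1,\dots,b_r$ are any distinct smooth closed points of $P$. It gives a saturated variety $X$ birational to $P$, with $\cO(X)=\kk$, whose boundary $D_1\sqcup\dots\sqcup D_r$ in $\ol X$ has at least $r$ connected components.
\end{EXM}

\end{document}
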